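\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Transitions from unstable to stable solitary traveling waves in a lattice with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solitary traveling waves in an $\alpha$-Fermi-Pasta-Ulam lattice with Kac-Baker interactions. Duran, Xu, Kevrekidis and Vainchtein linked changes of stability of these waves to critical points of the energy. They also observed numerically that an unstable wave slows down or speeds up until it becomes a stable one. We prove that both transitions occur. For an open set of parameters we construct a maximum and a minimum of the energy-velocity curve. Suitably perturbed unstable waves near the maximum converge to slower stable waves and leave a tensile wake. Those near the minimum converge to faster stable waves and leave a compressive wake. To leading order, the radiated energy is an explicit multiple of the area between the energy-velocity curve and its horizontal chord. After adding a sextic term to the potential, we also obtain lattices in which the same wave makes either transition, according to the sign of the perturbation. All spectral conditions needed for these lattices are verified analytically.
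\end{abstract}

\noindent{\bf Keywords:} lattice dynamics, long-range interactions, solitary traveling wave, nonlinear instability, asymptotic stability, radiation

\section{Introduction}
Fermi-Pasta-Ulam (FPU) lattices support solitary traveling waves (STWs) under mild conditions \cite{FW}. Stability of these waves has been established near the sonic limit \cite{FP}, for the Toda lattice \cite{MP} and in a high-energy limit \cite{HM}. In these regimes the energy $H$ increases with the velocity $c$. Harmonic long-range interactions of Kac-Baker type change the picture. Quasicontinuum approximations and computations \cite{GFNM,MGM} show that $H(c)$ can then be nonmonotone (the $N$-region of parameters) or multivalued (the $Z$-region).

The role of critical points of $H(c)$ as stability thresholds was identified in \cite{FP,CKVX,XCKV}. Duran, Xu, Kevrekidis and Vainchtein \cite{DXKV} extended this spectral criterion to multivalued curves and simulated the unstable dynamics. They found two scenarios, selected by the sign of the perturbation. The wave either slows down and emits a mostly tensile dispersive wave, or speeds up and emits a compressive pulse. In both cases it ends on a stable branch with lower energy.

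The closest analytical results concern generalized Korteweg-de Vries (KdV) equations. Pego and Weinstein \cite{PW} described the eigenvalue that appears at a threshold and proved asymptotic stability of subcritical waves in weighted norms. Pelinovsky and Grimshaw \cite{PG} formally derived equations for a weakly unstable wave and its radiation. Comech, Cuccagna and Pelinovsky \cite{CCP} proved, under a spectral hypothesis, that the threshold wave is unstable. Marzuola, Raynor and Simpson \cite{MRS} obtained a short-time model of the nearby dynamics. These works do not prove convergence of an unstable wave to a stable one, and we know of no such proof for lattice STWs.

Here we prove this convergence for unstable waves near a threshold in a general class of lattices, and compute the final velocity, the energy loss and the sign of the wake. We then verify all hypotheses in the lattice of \cite{DXKV}, at both kinds of threshold. As in \cite{PW,FP,CCP}, we combine a conservation law with decay in an exponentially weighted norm. An invariant cone for a return map allows us to follow the solution for all positive times.

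The results are stated in Sec.~\ref{sec:form}. The general theorem is proved in Secs.~\ref{sec:floquet} and \ref{sec:dyn}. Sec.~\ref{sec:long} reduces its hypotheses to properties of a long-wave equation, which are established in Secs.~\ref{sec:Z} and \ref{sec:N}. Sec.~\ref{sec:concl} discusses what remains open. Two technical proofs are given in the Appendix.

\section{Problem formulation and main results}\label{sec:form}
We consider the Hamiltonian
\[
H=\sum_{n\in\mathbb Z}\Big\{\frac12\dot u_n^2+V(u_{n+1}-u_n)+\frac12\sum_{m\ge1}\Lambda(m)(u_n-u_{n+m})^2\Big\},
\]
where $V$ is smooth, $V(0)=V'(0)=0$, $V''(0)=1$ and $0\le\Lambda(m)\lesssim e^{-\alpha m}$. The lattice of \cite{DXKV} has
\begin{equation}\label{eq:KB}
V(w)=\frac{w^2}{2}-\frac{w^3}{3},\qquad \Lambda(m)=J(e^\alpha-1)e^{-\alpha m}.
\end{equation}
Let $r_n=u_n-u_{n+1}$ be the compression, $p_n=\dot u_n$ and $U(r)=V(-r)$. The state $x=(r,p)$ obeys
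\begin{equation}\label{eq:eom}
\dot r_n=p_n-p_{n+1},\qquad \dot p_n=F_{n-1}-F_n,\qquad F=U'(r)+K*r,
\end{equation}
with $K_j=\sum_{m>|j|}(m-|j|)\Lambda(m)$. The dispersion relation and the sound speed are
\[
\Omega(k)^2=4\sin^2\tfrac k2\,(1+\hat K(k))=4\sin^2\tfrac k2+4\sum_{m\ge1}\Lambda(m)\sin^2\tfrac{mk}2,\qquad c_s^2=1+\hat K(0).
\]
Let $\ell^2_a$ be the space with norm $\|x\|_a^2=\sum e^{2an}|x_n|^2$, and let $Y=\ell^2\cap\ell^2_a$.

An STW is a nonzero localized solution $x_n(t)=X_c(n-ct)$. We write $x_c$ for its state at $t=0$, $H(c)$ for its energy, $M(c)=\sum r_n$ for its total compression and $P(c)=\sum p_n=cM(c)$ for its momentum. If $\Phi^t$ is the flow and $(Sx)_n=x_{n+1}$, then $S\Phi^{1/c}(x_c)=x_c$. The Floquet operator is $\F_c=S\,D\Phi^{1/c}(x_c)$.

We say that a solution \emph{converges to the wave of velocity $c$} if, for some $\xi_0$,
\[
\sum_n e^{2a(n-ct)}|x_n(t)-X_c(n-ct-\xi_0)|^2\to0\quad\text{exponentially as }t\to\infty.
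\]
A wave is \emph{asymptotically stable} if solutions that start close to it in $Y$ stay close in $\ell^2$ to its orbit and converge to a wave of nearby velocity.

To include families of lattices, we allow $\Lambda$ to be multiplied by $1+\vartheta$ with $\vartheta$ small. We call $c_*>c_s$ a \emph{regular threshold} if the following conditions hold for some $a\in(0,\alpha/3)$ with $|\Omega(ia)|<c_*a$.
\begin{itemize}
\item[(A1)] For $(c,\vartheta)$ near $(c_*,0)$ there is an STW along which $U''>0$, and $x_c\in\ell^2_{3a}\cap\ell^2_{-3a}$ depends smoothly on $(c,\vartheta)$.
\item[(A2)] At $(c_*,0)$ we have $H'=0$ and $M'P'>0$, where primes denote derivatives in $c$.
\item[(A3)] At $(c_*,0)$ the only eigenvalue of $\F=\F_{c_*}$ on $\ell^2_a$ with $|\mu|\ge1$ is $\mu=1$, and its geometric multiplicity is one.
\end{itemize}
The dynamics is governed by two positive constants, evaluated at the threshold:
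\begin{equation}\label{eq:const}
\Gamma=c_*M'P',\qquad \gamma=\frac{c_*(P'^2+c_s^2M'^2)+2c_s^2M'P'}{2(c_*^2-c_s^2)}.
\end{equation}
Suppose $H'(c_0)<0$. We call $c_2$ a \emph{barrier} for $c_0$ if $H$ has exactly one critical point $c_1$ on the closed interval between $c_0$ and $c_2$, and $H(c_2)-H(c_0)=H(c_0)-H(c_1)$.

\begin{theorem}\label{thm:main}
Let $c_*$ be a regular threshold, let $\delta>0$ be sufficiently small, and let $|\vartheta|\le\delta$ and $|c_0-c_*|\le\delta$.

(a) Outside a fixed disc of radius less than one, the spectrum of $\F_{c_0}$ on $\ell^2_a$ consists of $1$ and the real multiplier
\begin{equation}\label{eq:mu}
\mu=1-\frac{H'(c_0)}{c_*\Gamma}(1+O(\delta)).
\end{equation}
If $\mu>1$, its eigenvector $y$ belongs to $Y$.

(b) If $H'(c_0)>0$, the wave is asymptotically stable.

(c) If $H'(c_0)<0$, a neighborhood of $x_{c_0}$ in $Y$ splits into three sets $\mathcal U_0$, $\mathcal U_+$, $\mathcal U_-$. Solutions starting in $\mathcal U_0$ converge to waves whose velocities tend to $c_0$ as the perturbation tends to zero. For a suitable sign of $y$, the set $\mathcal U_\pm$ contains all data $x_{c_0}\pm hy+z$ with $h>0$ and $\|z\|_Y/h$ sufficiently small.

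(d) Suppose also that $c_0$ has a barrier $c_2$ with $|c_2-c_*|\le\delta$ and $\pm(c_2-c_0)>0$. Then every solution starting in $\mathcal U_\pm$ converges to an asymptotically stable wave. Its velocity $c_\infty$ lies strictly between $c_1$ and $c_2$, and
\begin{equation}\label{eq:area}
H(c_0)-H(c_\infty)=\frac{\gamma}{\Gamma}(1+O(\delta))\int_{c_0}^{c_\infty}\big(H(c_0)-H(c)\big)\,dc>0.
\end{equation}
After an initial stage, which is absent for the explicit data in (c), there are times $t_k$ and strictly monotone velocities $c^k\to c_\infty$ such that
\begin{equation}\label{eq:wake}
S^kx(t_k)=x_{c^k}+(c^{k+1}-c^k)(e_2+O(\delta))\quad\text{in }\ell^2_a.
\end{equation}
Here $e_2$ is a fixed vector whose $r$-component tends to $r_-=-c_*(P'+c_*M')/(c_*^2-c_s^2)$ as $n\to-\infty$.
\end{theorem}

If $M',P'<0$, then $r_->0$. Fix a finite set of sites far behind the wave and take $\delta$ small. By \eqref{eq:wake}, the wake on these sites is \emph{compressive when the wave speeds up and tensile when it slows down}.

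Barriers exist in two situations. First, let $H''(c_*)\ne0$ and $\vartheta=0$. The unstable velocities are $c_0=c_*-d$ with $d$ small and $dH''(c_*)>0$. They have the barrier $c_*+\sqrt2\,d+O(d^2)$. Taking $\delta=2|d|$ and expanding \eqref{eq:area}, we obtain
\begin{equation}\label{eq:cubic}
c_\infty=c_*+d-\frac{2\gamma}{3\Gamma}d^2+O(d^3),\qquad H(c_0)-H(c_\infty)=\frac{2\gamma}{3\Gamma}H''(c_*)d^3+O(d^4).
\end{equation}
Second, suppose that $H''=0$, $H'''>0$ and $\partial_\vartheta H'<0$ at the threshold. We call this a \emph{cusp}. For small $\vartheta>0$, the convex function $H'$ is negative on an interval that shrinks to $c_*$ as $\vartheta\to0$. Meanwhile $\pm(H(c_*\pm\delta)-H(c_*))$ stays above a positive constant. Every $c_0$ in that interval therefore has a barrier on each side.

The next two theorems have no spectral hypotheses.

\begin{theorem}\label{thm:Z}
Fix $B$ sufficiently large, let $\alpha$ be sufficiently small, and choose $J\sim B\alpha^4/24$ so that $c_s^2=1+B\alpha^2/12$. Then the lattice \eqref{eq:KB} has two regular thresholds with $M',P'<0$, one with $H''<0$ and one with $H''>0$. Consequently, unstable waves near the first make the slowing-down transition from $\mathcal U_-$, those near the second make the speeding-up transition from $\mathcal U_+$, and both obey \eqref{eq:cubic}.
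\end{theorem}

\begin{theorem}\label{thm:N}
There are $\nu,\alpha,J_*>0$ such that the Kac-Baker lattice with $V(w)=w^2/2-w^3/3+\nu w^6/6$ and $J=J_*$ has a regular threshold which is a cusp, with $M',P'<0$. For $J$ slightly above $J_*$, the curve $H(c)$ is therefore locally $N$-shaped. Every wave on its decreasing part converges to a faster or a slower stable wave when slightly perturbed along $y$ or $-y$, respectively.
\end{theorem}

\begin{remark}
The multiplier \eqref{eq:mu} crosses $1$ linearly in $c$ when $H''(c_*)\neq0$. This agrees with the triple eigenvalue found in \cite{PW,FP,CCP}. Thus at these thresholds the square-root law in \cite{DXKV}, which was compared there with computations on a finite periodic chain, does not describe the unstable eigenvalue of the infinite chain.
\end{remark}

\section{Floquet analysis and the return map}\label{sec:floquet}
Put $T=1/c_*$, and let $\F_0$ be the analogue of $\F$ for the linearization at $x=0$. It is a Fourier multiplier whose symbol has eigenvalues $e^{i(k\pm T\Omega(k))}$. The space $\ell^2_a$ corresponds to $\im k=a$.

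Writing $\Omega^2$ as a sum of squares $\sum z_m^2$, we have $2(\im\Omega)^2=|\Omega^2|-\re\Omega^2\le2\sum(\im z_m)^2$. Hence
\[
|\im\Omega(k)|\le|\Omega(i\im k)|<c_*\im k\qquad(0<\im k\le a),
\]
and $\F_0$ has spectral radius less than one on $\ell^2_a$. By Duhamel's formula, $\F-\F_0$ is compact on $\ell^2_a$ and maps it into $\ell^2_a\cap\ell^2_{-a}$. An eigenvector with $|\mu|>1$ satisfies $y=(\mu-\F_0)^{-1}(\F-\F_0)y$, and the symbol of this resolvent has no poles for $0\le\im k\le a$. Such eigenvectors are therefore the same in $\ell^2$ and in $\ell^2_a$. All of this also holds for nearby $(c,\vartheta)$.

Let $\ell_c(y)=\langle\nabla H(x_c),y\rangle$. Conservation of energy gives $\ell_c\F_c=\ell_c$. At the threshold we write $\ell=\ell_{c_*}$, $e_1=\partial_cx_c$, and $e_0$ for the time derivative of the wave at $t=0$. Then $\F e_0=e_0$ and $\F e_1=e_1+T^2e_0$.

\begin{lemma}\label{lem:chain}
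Assume (A1), $H'(c_*)=0$ and $\dim\ker(\F-1)=1$. There is $e_2\in\ell^2_a$ with $\F e_2=e_2+e_1$. It satisfies $\ell(e_2)=c_*\Gamma$, and as $n\to-\infty$ it tends exponentially to the constant $(r_-,p_-)$ determined by
\begin{equation}\label{eq:RH}
Tp_--r_-=M',\qquad Tc_s^2r_--p_-=P'.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\F-1$ is Fredholm of index zero, so its range is $\ker\ell$. Since $\ell(e_1)=H'(c_*)=0$, the vector $e_2$ exists.

For $y=(r,p)\in\ell^2_a$ and $\tilde y=(\tilde r,\tilde p)\in\ell^2_{-a}$ we use the symplectic pairing of \cite{FP},
\[
\omega(y,\tilde y)=\sum_n\Big(\tilde p_n\sum_{m\ge n}r_m+p_n\sum_{m<n}\tilde r_m\Big).
\]
Summation by parts shows that it is preserved by the linearized flow, and hence by $\F$, and that $\omega(y,e_0)=-\ell(y)$. Also $\omega(e_1,e_1)=M'P'$. Expanding $\omega(e_2,e_1)=\omega(e_2+e_1,e_1+T^2e_0)$ gives $T^2\ell(e_2)=M'P'$.

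Next, $(\F_0-1)e_2=g$, where $g=e_1-(\F-\F_0)e_2$ decays exponentially in both directions. The source in Duhamel's formula is a discrete derivative, so $\sum g_n=(M',P')$. For real $k$ we have $|\Omega(k)|\le c_s|k|$. The symbol of $\F_0-1$ is therefore singular on $[-\pi,\pi]$ only at $k=0$, where it equals
\[
ik\begin{pmatrix}1&-T\\-Tc_s^2&1\end{pmatrix}+O(k^2).
\]
Move the contour in the Fourier integral for $e_2$ from $\im k=a$ to slightly below the real axis. The residue gives \eqref{eq:RH}, and the remaining integral decays exponentially as $n\to-\infty$.
\end{proof}

Now let $c_*$ be a regular threshold. Since $\ell(e_2)\ne0$, the generalized eigenspace of $1$ is spanned by $e_0,e_1,e_2$.

Choose a coordinate functional $\chi$ with $\chi(e_0)\ne0$, and adjust the phases of the waves so that they all lie on the section $\chi(x)=\chi(x_{c_*})$. We may take $\chi(e_2)=0$. Define the return map $\Pi(x)=S\Phi^{\tau(x)}(x)$, where $\tau(x)\approx T$ is chosen so that $\Pi(x)$ lies on the section. This map is smooth near $x_{c_*}$ in $Y$, preserves $H$ and fixes every $x_c$. Its derivative $\A_c=D\Pi(x_c)$ on $\ker\chi$ is the operator induced by $\F_c$ modulo the translation mode.

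At the threshold, $\A=\A_{c_*}$ satisfies $\A e_1=e_1$ and $\A e_2=e_2+e_1$. These two vectors have an invariant complement $E^s$ in $\ker\chi\subset\ell^2_a$. On $E^s$ we choose an equivalent norm with $\|\A s\|\le\rho\|s\|$, $\rho<1$. By the implicit function theorem, each nearby $x\in Y$ on the section has a unique representation
\[
x=x_c+v,\qquad v=ue_2+s,\qquad u\in\mathbb R,\quad s\in E^s.
\]
Here $v\in Y$, although its two parts need only lie in $\ell^2_a$. We split the conserved energy as
\begin{equation}\label{eq:split}
H(x)=H(c)+b+R,\qquad b=\ell_c(v).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\epsilon=|\vartheta|+|c-c_*|+\|v\|_Y$ be small, and mark the coordinates of $\Pi(x)$ by a plus sign. Then $R\asymp\|v\|_0^2$ and
\begin{gather}
|c^+-c-u|+|u^+-u|+\|s^+-\A s\|+|b-c_*\Gamma u|\lesssim\epsilon\|v\|_a,\label{eq:step}\\
R^+-R=q(v)+O(\epsilon\|v\|_a^2),\label{eq:stepR}
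\end{gather}
where $q$ is a quadratic form, bounded in the $\ell^2_a$ norm, with $q(e_2)=c_*\gamma$.
\end{lemma}

\begin{proof}
The Hessian $\mathcal H=\nabla^2H(x_{c_*})$ is bounded and coercive on $\ell^2$, so $R\asymp\|v\|_0^2$.

The variational equations have coefficients $U''(r_n(t))$ and $U'''(r_n(t))$, which depend smoothly on $x$ in $\ell^\infty$. A product of two $\ell^2_a$ sequences lies in $\ell^2_{2a}$. The functional $\chi$ is bounded on both spaces, and the time derivatives of the solution lie in $Y$. Thus $D\Pi$ and $D^2\Pi$ extend to bounded maps
\[
\ell^2_a\to\ell^2_a\qquad\text{and}\qquad\ell^2_a\times\ell^2_a\to\ell^2_a+\ell^2_{2a},
\]
which are Lipschitz in $(x,\vartheta)\in Y\times\mathbb R$. It follows that $|c^+-c|\lesssim\|v\|_a$ and
\[
v^+=\A v-(c^+-c)e_1+O(\epsilon\|v\|_a).
\]
Taking components, and noting that $\ell=\ell\A^k$ vanishes on $E^s$, gives \eqref{eq:step}.

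Conservation of energy gives the exact identity
\[
R-R^+=\ell_c\big(\Pi(x)-x_c-v\big)+\int_c^{c^+}\big\langle\nabla^2H(x_\sigma)\partial_\sigma x_\sigma,\Pi(x)-x_\sigma\big\rangle\,d\sigma.
\]
We have $\ell_c\A_c=\ell_c$, and $\ell_c$ is bounded on $\ell^2_a+\ell^2_{2a}$. Taylor's formula therefore gives \eqref{eq:stepR} with
\[
-q(v)=\tfrac12\ell\big(D^2\Pi(x_{c_*})(v,v)\big)+\langle\mathcal He_1,u\A v-\tfrac12u^2e_1\rangle.
\]
To evaluate $q$, take $v\in Y$ and compare terms of order $h^2$ in \eqref{eq:stepR} for $x=x_{c_*}+hv$. We find
\begin{equation}\label{eq:q}
q(v)=\tfrac12\langle\mathcal H\tilde v,\tilde v\rangle-\tfrac12\langle\mathcal Hv,v\rangle,\qquad\tilde v=\A v-ue_1.
\end{equation}

Let $g_N$ be the part of $e_2$ supported on $n<-N$, and let $v_N$ be $e_2-g_N$ with its $e_1$-component removed. Then $v_N\in Y$ and $v_N\to e_2$ in $\ell^2_a$. Up to errors in $\ell^1$ that are exponentially small in $N$, we have $v_N=e_2-g_N$ and $\tilde v_N=e_2-\F_0g_N$, and $g_N$ equals $(r_-,p_-)$ on its support. Constant states are fixed by $\F_0$, so $\tilde v_N-v_N$ is concentrated near $n=-N$.

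The limit of \eqref{eq:q} is thus the gain in harmonic energy $\frac12\sum(p_n^2+r_nF_n)$ when $\F_0$ acts on a step equal to $0$ on the left and $(r_-,p_-)$ on the right. During time $T$ the flux at $+\infty$ removes $Tc_s^2r_-p_-$, and the shift adds the energy of one site. Using \eqref{eq:RH}, we obtain
\[
q(e_2)=\tfrac12(p_-^2+c_s^2r_-^2)-Tc_s^2r_-p_-=-\tfrac12(p_-P'+c_s^2r_-M')=c_*\gamma.\qedhere
\]
\end{proof}

\section{Unstable dynamics near a threshold}\label{sec:dyn}
We now prove Theorem~\ref{thm:main}. In this section $o(1)$ denotes quantities that tend to zero with the initial perturbation, for fixed $c_0$, $\vartheta$ and $\delta$.

\paragraph{The multiplier.} The spectral subspace of $\A_{c_0}$ for the eigenvalues near $1$ has a basis $\tilde e_1=\partial_cx_{c_0}$, $\tilde e_2=e_2+O(\delta)$. In this basis $\A_{c_0}\tilde e_1=\tilde e_1$ and $\A_{c_0}\tilde e_2=\mu\tilde e_2+\kappa\tilde e_1$, with $\kappa=1+O(\delta)$. Applying $\ell_{c_0}$ gives $(1-\mu)\ell_{c_0}(\tilde e_2)=\kappa H'(c_0)$. This proves (a). Modulo the translation mode, the eigenvector is
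\begin{equation}\label{eq:evec}
y=\kappa\tilde e_1+(\mu-1)\tilde e_2.
\end{equation}

\paragraph{An invariant cone.} A solution starting near $x_{c_0}$ meets the section at a time $t_0=o(1)$. Let $c^k,v_k,u_k,s_k,b_k,R_k$ be the coordinates of its $k$th return $S^kx(t_k)$. We work under the bound $\epsilon\le\delta_1=C_1\delta$, with $C_1$ fixed below. Consider the cone
\[
u\ne0,\qquad\|s\|\le C_2\delta_1|u|.
\]
We choose $C_2$ large in terms of $\rho$ and the constant in \eqref{eq:step}, and then take $\delta$ so small that $C_2\delta_1$ is small.

Inside the cone $\|v\|_a\lesssim|u|$, with a constant independent of $C_1$ and $C_2$. By \eqref{eq:step}, $u^+=u(1+O(\delta_1))$ and $\|s^+\|\le(\rho C_2+O(1))\delta_1|u|$. Hence the cone and the sign of $u$ are preserved. Lemma~\ref{lem:step} then gives
\begin{equation}\label{eq:law}
c^{k+1}-c^k=\frac{b_k}{c_*\Gamma}(1+O(\delta)),\qquad R_{k+1}-R_k=\frac\gamma\Gamma\,b_k(c^{k+1}-c^k)(1+O(\delta)),
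\end{equation}
as well as \eqref{eq:wake}. In particular, $c^k$ is strictly monotone and $R_k$ increases. By \eqref{eq:split}, for some $\tilde c^k$ between $c^k$ and $c^{k+1}$,
\begin{equation}\label{eq:ratio}
\frac{b_{k+1}}{b_k}=1-\frac{H'(\tilde c^k)}{c_*\Gamma}(1+O(\delta))+O(|b_k|).
\end{equation}

Outside the cone, $\|v\|_a\lesssim\|s\|/(C_2\delta_1)$. Therefore $\|s^+\|\le(\rho+O(1/C_2))\|s\|$, and $s_k$ decays geometrically. Up to the first entry into the cone we thus have $\sum\|v_k\|_a=o(1)$, and consequently $c^k=c_0+o(1)$, $R_k=o(1)$ and $\|v_k\|_Y=o(1)$. In particular, the bound on $\epsilon$ persists during this stage.

Geometric decay of $\|v_k\|_a$ implies convergence to a wave. Indeed, $c^k$ then converges geometrically to some $c_\infty$. So does $t_k-k/c_\infty$, since $t_{k+1}-t_k=1/c^k+O(\|v_k\|_a)$. Gronwall's inequality in $\ell^2_a$ covers the times between returns.

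Let $\mathcal U_0$ consist of the data that never enter the cone, and $\mathcal U_\pm$ of those that enter it with $\pm u>0$. For the explicit data in (c), formula \eqref{eq:evec} gives
\[
v_0=\pm h(\mu-1)(e_2+O(\delta))+O(\|z\|_Y+h^2),
\]
which lies in the corresponding half of the cone. This proves (c).

If instead $H'(c_0)>0$, then \eqref{eq:ratio} gives geometric decay inside the cone as well, as long as $c^k-c_0$ and $b_k$ are small. Summing \eqref{eq:law} shows that $c^k-c_0$ and $R_k$ remain $o(1)$. This proves (b).

\paragraph{Convergence.} Assume the hypotheses of (d), and put $D=|H(c_1)-H(c_0)|$. Between $c_0$ and $c_2$ we have $|H'|\lesssim\delta$ and $|H-H(c_0)|\le D\lesssim\delta^2$. For $c$ between $c^k$ and $c^{k+1}$, equations \eqref{eq:split} and \eqref{eq:law} give
\begin{equation}\label{eq:between}
H(c_0)-H(c)=b_k(1+O(\delta))+R_k+o(1).
\end{equation}

We claim that $c^k$ never reaches $c_2$ and that $R_k\le D/4$. Suppose this holds up to step $k$. Then $|b_j|\le2D$ for $j\le k$, and $\|v_j\|_Y\lesssim\sqrt D\lesssim\delta$. This fixes $C_1$ and justifies the bound on $\epsilon$. By \eqref{eq:law} and monotonicity, $R_{k+1}\le O(\delta)D+o(1)\le D/4$. If $c_2$ lay between $c^k$ and $c^{k+1}$, then multiplying \eqref{eq:between} at $c=c_2$ by the sign of $b_k$ would give $-D\ge-D/4+o(1)$. This is impossible, and the claim follows by induction.

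Hence $c^k\to c_\infty$, $b_k\to0$ and $R_k\to R_\infty$, with
\begin{equation}\label{eq:end}
H(c_0)-H(c_\infty)=R_\infty+o(1).
\end{equation}
If $H'(c_\infty)$ were negative, \eqref{eq:ratio} would make $|b_k|$ increase for large $k$. So $c_\infty$ lies between $c_1$ and $c_2$, and \eqref{eq:end} excludes both endpoints. Thus $H'(c_\infty)>0$. The decay of $b_k$ is geometric by \eqref{eq:ratio}, and the final wave is asymptotically stable by (b).

Finally, integrate \eqref{eq:between} and sum over $k$ using \eqref{eq:law}. This yields
\[
\int_{c_0}^{c_\infty}\big(H(c_0)-H(c)\big)\,dc=\frac\Gamma\gamma(1+O(\delta))R_\infty+o(1).
\]
The same calculation with absolute values shows that $R_\infty+o(1)\gtrsim\int_{c_0}^{c_1}(H(c_0)-H(c))\,dc>0$. The $o(1)$ terms can therefore be absorbed by shrinking the neighborhood of $x_{c_0}$. Together with \eqref{eq:end}, this gives \eqref{eq:area} and completes the proof. \qed

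\section{The long-wave limit}\label{sec:long}
Take Kac-Baker moduli, put $\beta=\alpha^2/12$, and let
\begin{equation}\label{eq:scaling}
U'(r)=r+\beta f(r),\qquad c_s^2=1+\beta B,\qquad c^2=1+\beta C,\qquad C>B\ge0.
\end{equation}
Here $f$ is a polynomial of degree at most five with $f(0)=f'(0)=0$. Rescaling the amplitude turns $f(r)=r^2$ into \eqref{eq:KB}. It turns $f(r)=gr^2+r^5$ into the potential of Theorem~\ref{thm:N}, with $\nu=\beta^{-3}g^{-4}$. As $\alpha\to0$, a profile $r_n=Q(\alpha(n-ct))$ formally satisfies
\begin{equation}\label{eq:limit}
AQ=f(Q),\qquad A=C-\partial^2-BG,\qquad G=(1-\partial^2)^{-1}.
\end{equation}
We also write $G(x)=\frac12e^{-|x|}$ for the kernel and $A(k)$ for the symbol.

Let $L=A-f'(Q)$ and $N=\int Q^2$. We call an even, positive, exponentially decaying solution \emph{critical} if it has the following properties.
\begin{itemize}
\item[(L1)] $L$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $Q'$.
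\item[(L2)] Along the local family provided by (L1), $\partial_CN=0$ and $\partial_C\int Q<0$.
\item[(L3)] $\partial L$ has no nonzero imaginary eigenvalue in $L^2$.
\end{itemize}
The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:limit}
Let $Q$ be critical. For $(B,C,f)$ in a neighborhood of its parameters and for all small $\alpha$, the lattice \eqref{eq:scaling} has STWs as in (A1), with $M',P'<0$. As $\alpha\to0$, $\alpha H\to N$ uniformly, together with all derivatives in $B$ and $C$. Any of these waves with $H'(c)=0$ is a regular threshold.
\end{proposition}

To verify (L3) we adapt the dual virial argument of Martel \cite{Martel}. If $\partial Lv=i\omega v$, then $y=Lv$ satisfies $Ly'=i\omega y$. For a real weight $m$, bounded together with its derivatives, integration by parts gives
\begin{equation}\label{eq:virial}
\begin{split}
-2\re\int m\bar y\,Ly'={}&3\int m'|y'|^2+\int\big(Cm'-m'''-(mf'(Q))'\big)|y|^2\\
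&+B\iint(m(x)-m(\tilde x))G'(x-\tilde x)\bar y(x)y(\tilde x)\,dx\,d\tilde x.
\end{split}
\end{equation}

\begin{lemma}\label{lem:log}
If $m=-Q'/Q$ is bounded together with its first three derivatives and $m'>0$, then (L3) holds.
\end{lemma}

\begin{proof}
The form \eqref{eq:virial} belongs to the symmetric operator $\partial Lm-mL\partial$. This operator annihilates $Q$, because $LQ'=0$. Substituting $y=Qz$ therefore turns the form into
\begin{equation}\label{eq:ground}
3\int m'Q^2|z'|^2+\frac B2\iint|m(x)-m(\tilde x)|\,|G'(x-\tilde x)|\,Q(x)Q(\tilde x)|z(x)-z(\tilde x)|^2\,dx\,d\tilde x.
\end{equation}
If $Ly'=i\omega y$, the form vanishes, so $y$ is a multiple of $Q$. Then $\omega y=0$. For $\omega\ne0$ this gives $y=0$ and $v=0$.
\end{proof}

\section{Results for the $Z$-region}\label{sec:Z}
We prove Theorem~\ref{thm:Z}, whose parameters lie in the $Z$-region as charted in \cite{MGM}. Let $f(Q)=Q^2$. Dividing $Q$ and $C$ by $B$, we obtain
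\begin{equation}\label{eq:eps}
(C-\varepsilon^2\partial^2-G)Q=Q^2,\qquad\varepsilon=B^{-1/2}.
\end{equation}
Integration gives $(C-1)\int Q=N$, so the second part of (L2) follows from the first. By Proposition~\ref{prop:limit}, it suffices to find, for small $\varepsilon$, a nondegenerate maximum and a nondegenerate minimum of $N(C)$ at which (L1) and (L3) hold.

\paragraph{The maximum.} At $\varepsilon=0$, \eqref{eq:eps} describes solitary waves of the Fornberg-Whitham equation. Their stability threshold was found in \cite{DLL}; we include the calculation because we need its nondegeneracy.

Let $1<C<4/3$. The function $\psi=GQ=CQ-Q^2$ satisfies $\psi''=\psi-Q$. Put $d=\frac13\sqrt{4-3C}$ and $z=C-\frac23-Q$. The first integral gives
\begin{equation}\label{eq:FW}
\Big(\frac{Q'}{Q}\Big)^2=\frac{z^2-d^2}{(2z+3d^2)^2},\qquad d\le z<C-\tfrac23,\qquad C-2Q=2z+3d^2>0.
\end{equation}
The right side of the first equation has positive $z$-derivative, so $m=-Q'/Q$ satisfies $m'>0$.

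Let $\sigma=\sqrt{C^2-C}$ and $\Theta=\operatorname{arcosh}((C-\frac23)/d)$. Then \eqref{eq:FW} gives $\int Q=4\sigma+6d^2\Theta$. Since $\Theta'=(2-C)/(6\sigma d^2)$, we obtain
\[
N'(C)=7\sigma-\tfrac23(6C-7)\Theta.
\]
On $(7/6,4/3)$ the function $\sigma/(6C-7)$ decreases from $+\infty$, while $\Theta'>0$ and $\Theta\to+\infty$ at the right endpoint. Hence $N$ has a nondegenerate maximum there.

For $\varepsilon>0$, write \eqref{eq:eps} as the reversible system
\[
\varepsilon Q'=W,\qquad\varepsilon W'=CQ-Q^2-\psi,\qquad\psi''=\psi-Q.
\]
Its critical manifold is normally hyperbolic along the above orbit, since $C-2Q>0$. By Fenichel's theorem \cite{Fen}, it persists as a locally invariant surface. This surface contains the origin, can be chosen reversible, and has any prescribed finite smoothness in all variables, including $(C,\varepsilon)$. The stable curve of the origin still crosses $\psi'=0$ transversally, and reflection gives an even solution. It converges to the solution for $\varepsilon=0$ together with its derivatives in $x$ and $C$, with uniform exponential decay. So the nondegenerate maximum of $N$ persists.

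The inequality $m'>0$ persists on bounded intervals by this convergence. On the local stable curve, $m$ is a smooth function of $(Q,C,\varepsilon)$ up to $Q=0$, and $\partial_Qm<0$ there by \eqref{eq:FW}. Thus $m'>0$ everywhere, and Lemma~\ref{lem:log} gives (L3).

By the Birman-Schwinger principle, at $\varepsilon=0$ the operator $C-2Q-G$ has as many nonpositive eigenvalues as $1-\partial^2-(C-2Q)^{-1}$. The latter has two, since its zero mode $\psi'$ vanishes exactly once. The essential spectra are positive. Therefore $C-2Q-G$ is coercive on a subspace of codimension two. As $-\varepsilon^2\partial^2\ge0$, the same is true of $L$ for small $\varepsilon$. Since $LQ'=0$ and $\langle LQ,Q\rangle=-\int Q^3<0$, (L1) follows.

\paragraph{The minimum.} Here the wave consists of a narrow core and a long tail, as anticipated in \cite{GFNM}. Measure $x$ in units of $\varepsilon$, and set $C=1+\eta$ with $\eta=\theta\varepsilon^{2/5}$. We let $\theta$ range over a small complex neighborhood of $\theta_*=(3/2)^{2/5}$. The equation becomes $AQ=Q^2$, with
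\[
A(k)=\eta+k^2+\frac{k^2}{k^2+\varepsilon^2},\qquad\frac1{A(k)}=\frac{w_1}{k^2+a_1^2}+\frac{w_2}{k^2+a_2^2},
\]
\[
a_2^2=1+\eta+O(\varepsilon^2),\qquad a_1^2=\eta\varepsilon^2/a_2^2,\qquad w_1=\varepsilon^2(1+O(\eta)),\qquad w_2=1-w_1.
\]
Let $E_j=w_je^{-a_j|x|}/(2a_j)$ be the two kernels. Then
\begin{equation}\label{eq:E1}
\|E_1\|_\infty+\|E_1'\|_1\lesssim|\eta|^2,\qquad\|E_1\|_2\lesssim|\eta|^{1/2},\qquad\|E_1\|_1\lesssim|\eta|^{-1}.
\end{equation}

On the even functions in $L^2\cap C_0$, the quadratic map $Q\mapsto A^{-1}Q^2$ therefore converges in norm to $Q\mapsto(1-\partial^2)^{-1}Q^2$. The limit has the nondegenerate fixed point $Q_0=\frac32\operatorname{sech}^2(x/2)$. The implicit function theorem gives solutions $Q\to Q_0$, analytic in $\theta$. For real $\theta$ they are positive. They decay exponentially, being homoclinic to a hyperbolic equilibrium.

Write $Q=q_1+q_2$ with $q_j=E_j*Q^2$. Since $Q^2\to Q_0^2$ in $L^1$,
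\begin{equation}\label{eq:parts}
q_2\to Q_0\ \text{in }W^{2,1},\qquad\|q_1\|_\infty+\|q_1'\|_{W^{2,1}}\lesssim|\eta|^2,\qquad\|q_1\|_1\lesssim|\eta|^{-1}.
\end{equation}
In $L^2\cap C_0$ we have $q_2=(1+\eta-\partial^2)^{-1}q_2^2+O(\eta^2)$. So $q_2$ is within $O(\eta^2)$ of the KdV soliton $Q_\eta=(1+\eta)Q_0(\sqrt{1+\eta}\,x)$, for which $\int Q_\eta^2=6(1+\eta)^{3/2}$. Also $\int q_1q_2=O(\eta^2)$, and Plancherel's formula gives $\int q_1^2=(36+o(1))w_1^2/(4a_1^3)$. Altogether,
\[
N=6+9\varepsilon^{2/5}\big(\theta+\theta^{-3/2}+o(1)\big).
\]
By Cauchy's estimates this expansion can be differentiated. Hence $N$ has a nondegenerate minimum at a real $\theta$ near $\theta_*$.

The operator $\sqrt{2Q}\,A^{-1}\sqrt{2Q}$ converges in norm to its KdV counterpart, because the contribution of $E_1$ is at most $2\|E_1\|_\infty\|Q\|_1\lesssim\eta$. The KdV operator has exactly two eigenvalues in $[1,\infty)$. For every $\varepsilon$, the functions $Q$ and $Q'$ supply the eigenvalues $2$ and $1$. This proves (L1).

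Lemma~\ref{lem:log} is not available here, since the tail destroys log-concavity. Property (L3) is proved separately in the Appendix. This completes the proof of Theorem~\ref{thm:Z}. \qed

\section{Results for an $N$-shaped curve}\label{sec:N}
To prove Theorem~\ref{thm:N}, take $f(Q)=gQ^2+Q^5$ in \eqref{eq:limit}. For $B=g=0$ the solutions are
\[
Q=C^{1/4}Q_1(\sqrt C\,x),\qquad Q_1=3^{1/4}\operatorname{sech}^{1/2}(2x).
\]
All of them are critical. Indeed, (L1) follows from Sturm's theorem, $N$ is constant, $\int Q$ is proportional to $C^{-1/4}$, and Lemma~\ref{lem:log} applies.

The action $\frac12\langle AQ,Q\rangle-\int(gQ^3/3+Q^6/6)$ of a solution has $C$-derivative $N/2$. Its first-order correction for small $B$ and $g$ is
\[
-\frac g3C^{1/4}\int Q_1^3-\frac B{4\pi}\int\frac{\hat Q_1(k)^2}{1+Ck^2}\,dk.
\]
Put $B=\varrho g$ and differentiate twice. With an error that is smooth in $(\varrho,C)$, we find
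\begin{equation}\label{eq:cusp}
\frac{C^{7/4}}{g}\partial_CN=\frac18\int Q_1^3-\varrho\,h(\log C)+O(g),\qquad h(s)=\frac2\pi\int w(t)\varphi(s+2t)\,dt,
\end{equation}
where $w(t)=e^{3t/2}\hat Q_1(e^t)^2$ and $\varphi(s)=e^{7s/4}(1+e^s)^{-3}$.

The positive function $h$ vanishes at $\pm\infty$, so it has a maximum point $s_*$. The transform $\hat Q_1(k)$ is proportional to the squared modulus of Euler's gamma function at $(1+ik)/4$, and hence to $\prod_{n\ge0}(1+k^2/(4n+1)^2)^{-1}$. Thus both $w'/w$ and $\varphi'/\varphi$ are strictly decreasing. They have mean zero with respect to $w(t)\varphi(s_*+2t)\,dt$, so Chebyshev's covariance inequality gives
\[
h''(s_*)=-\frac1\pi\int w'(t)\varphi'(s_*+2t)\,dt<0.
\]

Consequently, at $g=0$ the right side of \eqref{eq:cusp} and its $C$-derivative have a common zero $(\varrho_*,e^{s_*})$. There its $\varrho$-derivative is negative and its second $C$-derivative is positive, so the zero is nondegenerate. It persists for small $g>0$. By Proposition~\ref{prop:limit}, it then persists in the lattice for small $\alpha$, and gives a regular threshold with $H'=H''=0$, $H'''>0$ and $\partial_BH'<0$. Since $B$ is proportional to $J$, this is a cusp. \qed

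\section{Concluding remarks}\label{sec:concl}
We have shown that both transitions seen in \cite{DXKV} take place in the infinite lattice, and that the final wave has lower energy. Near a threshold, the growth rate, the height of the wake and the radiated energy are determined to leading order by $H(c)$, $P(c)$ and the sound speed.

Several questions remain open. Our results concern waves close to a threshold and small $\alpha$, and they do not cover the particular parameter values simulated in \cite{DXKV}. For the cubic potential we have followed one of the two directions at each threshold. Following both directions for one wave would require a cusp of that lattice satisfying (A1)--(A3), or a global argument. Finally, we determine the wake as it leaves the wave. Its later evolution into a dispersive shock or into solitary pulses is not controlled by the weighted norm.

\section*{Appendix: verification of the spectral conditions}

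\subsection*{Passage to the lattice}
We prove Proposition~\ref{prop:limit}, following the Fourier multiplier approach of \cite{FP}. A solution of the linearized lattice with $r_n=e^{\lambda t}v(\alpha(n-ct))$ satisfies $v=\mathcal T_\alpha(\zeta)v$, where $\lambda=\alpha\beta\zeta/2$. The operator $\mathcal T_\alpha(\zeta)$ is multiplication by $f'$ of the profile, followed by the multiplier
\[
\RR_\alpha(\kappa,\zeta)=\frac{\beta s^2}{2\Omega}\Big(\frac1{ck+i\lambda-\Omega}-\frac1{ck+i\lambda+\Omega}\Big),\qquad k=\alpha\kappa,\quad s=2\sin\tfrac k2.
\]
Here $\Omega=s(1+\hat K)^{1/2}$ and $\hat K=\beta B/(1+s^2/(4\sinh^2\frac\alpha2))$. The profile itself solves $Q=\RR_\alpha(\cdot,0)f(Q)$. The limiting symbol is $\RR_0=\kappa/(\kappa A(\kappa)+i\zeta)$, and $\mathcal T_0$ denotes the corresponding operator.

\paragraph{Convergence of symbols.} For $\kappa=\xi+iy$ with $0<y<1$,
\begin{equation}\label{eq:Im}
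\im(\kappa A(\kappa))\ge y\Big(C+3\xi^2-y^2-\frac B{1-y^2}\Big).
\end{equation}
Fix $b\in(0,1/6)$ so that this is positive for $y\le3b$ and $Q$ decays faster than $e^{-3b|x|}$. Put $a=\alpha b$. On the lines $y=b$ and $y=3b$ we have $|\RR_0|\lesssim(1+|\xi|)^{-1}$ for $\re\zeta\ge-\zeta_0$, with some $\zeta_0>0$. We claim that $\RR_\alpha\to\RR_0$ uniformly on these lines, for such $\zeta$ with $|\im\lambda|\le\pi c$.

For bounded $\xi$, Taylor expansion gives $ck-\Omega=\frac12\alpha\beta(\kappa A(\kappa)+o(1))$, and the second denominator has imaginary part $\gtrsim\alpha$. The claim then follows from \eqref{eq:Im}.

In general, let $\alpha\xi_0$ be the distance from $\re k$ to $2\pi\mathbb Z$. We have
\[
|\Omega-s|\lesssim|s\hat K|\lesssim\alpha^3,\qquad|\im s|\le\alpha y(1-\alpha^2\xi_0^2/\pi^2)+O(\alpha^3).
\]
For large $\xi_0$, both denominators thus have imaginary parts $\gtrsim\alpha^3\xi_0^2$, and $|\RR_\alpha|\lesssim1/\xi_0$. If $\xi_0$ is bounded and $|\re k|>\pi$, their real parts exceed one in modulus, and $\RR_\alpha=o(1)$. This proves the claim.

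\paragraph{Existence.} At $\zeta=0$ we have $\RR_\alpha=\beta s^2/(c^2k^2-\Omega^2)$. This is even and analytic for $|\im\kappa|\le3b$. Indeed, $\Omega^2/k^2$ is the transform of a nonnegative even kernel, so its modulus is at most its value at $\kappa=3ib$, which is less than $c^2$. The identities
\[
\partial_C\RR_\alpha=-c^{-2}\RR_\alpha\big(\beta+(1+\hat K)\RR_\alpha\big),\qquad\partial_B\RR_\alpha=\beta^{-1}\RR_\alpha^2\,\partial_B\hat K
\]
show that all parameter derivatives also converge uniformly.

By (L1), the implicit function theorem applies in the space of even $H^1$ functions with weight $\cosh3bx$. It gives lattice profiles that converge, with their parameter derivatives, to solutions of \eqref{eq:limit}. The momentum profile is $c^{-1}$ times the average of the force $F$ over the preceding lattice cell, so it has the same limit. This gives (A1). Averaging the conserved sums over one period, we get $\alpha H\to N$ and $\alpha M\to\int Q$, with derivatives. Since $\partial_c=2c\beta^{-1}\partial_C$, (L2) gives $M'<0$ and $P'=M+cM'<0$.

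\paragraph{The limiting spectrum.} On $L^2_b=e^{-bx}L^2$, the operator $\mathcal T_0(\zeta)$ of the critical solution is compact and analytic in $\zeta$, and it tends to zero as $|\zeta|\to\infty$. Suppose that $v=\mathcal T_0(\zeta)v\ne0$ with $\re\zeta\ge0$. Then $h=f'(Q)v$ lies in $L^2_b\cap L^2_{-b}$. If $\re\zeta>0$ or $\zeta=0$, the symbol $\RR_0$ has no poles for $0\le\im\kappa\le b$, and so $v\in L^2$.

If $\zeta=i\omega\ne0$, there is one pole $\kappa_0$, which is real and simple. Shift the contour in Plancherel's formula for $\int v\bar h$ to the real axis. The principal value is real, and the half residue is a nonzero imaginary multiple of $|\hat h(\kappa_0)|^2$. But $\int v\bar h=\int f'(Q)|v|^2$ is real. Thus $\hat h(\kappa_0)=0$ and $v\in L^2$, contrary to (L3).

If $\re\zeta>0$, then $\partial Lv=\zeta v$ implies $\langle Lv,v\rangle=\langle v,Q\rangle=0$. Since $L\partial_CQ=-Q$ and $\partial_CN=0$, the form of $L$ vanishes on the span of $Q'$, $\partial_CQ$ and $v$. This span has dimension three, because $\partial L$ is nilpotent on the first two vectors. That contradicts (L1).

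Hence $\zeta=0$ and $v$ is a multiple of $v_0=Q'$. As $1-\mathcal T_0(\zeta)=(\partial A-\zeta)^{-1}(\partial L-\zeta)$, the multiplicity of $\zeta=0$ is the length of the Jordan chain of $\partial L$ in $L^2_b$. The range of $\partial L$ is the annihilator of $Q$. The chain continues with $v_1=-\partial_CQ$ and, by (L2), with some $v_2$. It then stops, because $Lv_2=-\int_x^\infty v_1$ and
\[
\langle v_2,Q\rangle=\langle Lv_2,v_1\rangle=-\frac12\Big(\int v_1\Big)^2\ne0.
\]

\paragraph{The lattice spectrum.} For small $\alpha$ and nearby parameters, $\mathcal T_\alpha$ is uniformly close to $\mathcal T_0$ in norm. So $\dim\ker(1-\mathcal T_\alpha(0))\le1$. We use the operator Rouch\'e theorem \cite{GS}: the total multiplicity of the points inside a contour at which an analytic Fredholm family is not invertible is unchanged by small perturbations. It shows that $1-\mathcal T_\alpha$ has total multiplicity three near $\zeta=0$. Elsewhere in $\re\zeta\ge0$, $|\im\lambda|\le\pi c$, this operator is invertible.

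An eigenvector of $\F_c$ in $\ell^2_a$ with multiplier $e^{\lambda/c}$ generates a solution $r_n=e^{\lambda t}v(\alpha(n-ct))$ with $0\ne v\in L^2_b$. Hence $\dim\ker(\F_c-1)=1$. If $H'(c)=0$, Lemma~\ref{lem:chain} gives a Jordan chain of length three. It generates a solution
\[
r_n=\big(v_2+tv_1+\tfrac12t^2v_0\big)(\alpha(n-ct)),\qquad v_j\in L^2_b,\quad v_0\ne0.
\]
Substitution yields $(1-\mathcal T_\alpha)(v_0+\lambda v_1+\lambda^2v_2)=O(\lambda^3)$. The point $\zeta=0$ thus accounts for the whole multiplicity, and (A3) follows. \qed

\subsection*{Absence of imaginary eigenvalues at the minimum}
We use the notation of the second part of Sec.~\ref{sec:Z}, so that $\varepsilon\asymp\eta^{5/2}$ and $a_1\asymp\eta^3$. Suppose that, along a sequence $\eta\to0$, there are nonzero $v\in L^2$ with $\partial Lv=i\omega v$ and $\omega\ne0$. By conjugation we may take $\omega>0$. Each $v$ belongs to every Sobolev space, and $\langle v,Q\rangle=0$. We pass to subsequences as needed.

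\paragraph{The case $\omega\ge\eta^{7/4}$.} Subtract a multiple of $Q$ from $Lv$ to obtain $y$ with
\[
Ly'=i\omega y+\tau Q,\qquad\langle y,Q_0\rangle=\langle y,Q'\rangle=0.
\]
Here $y\ne0$, since otherwise $\tau=0$ and $v=0$. Normalize $\sup_\xi\|y\|_{H^1(\xi,\xi+1)}=1$. Pairing the equation with $Q_0$ gives $|\tau|\lesssim1$. Pairing it with $\psi\in W^{3,1}$ gives
\begin{equation}\label{eq:test}
\int\psi y=\frac{i\tau}\omega\int\psi Q+O\big(\omega^{-1}\|\psi'\|_{W^{2,1}}\big).
\end{equation}

Apply \eqref{eq:virial} with $m=\tanh\frac{x-\xi}2$; in the present units $BG$ is replaced by $\frac\varepsilon2e^{-\varepsilon|x|}$. The nonlocal term equals
\[
-\re\int m'\,\bar I_+I_-,\qquad I_\pm(x)=\varepsilon\int_0^\infty e^{-\varepsilon t}y(x\pm t)\,dt.
\]
Smoothing the cutoff at $t=0$ changes $I_\pm$ by $O(\varepsilon)$. Then \eqref{eq:test} and \eqref{eq:parts} give $I_\pm=O(\varepsilon+\eta^2/\omega)=o(1)$.

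Next take $\psi=mq_1$ in \eqref{eq:test}. After multiplication by $\bar\tau$, the leading term is imaginary, so $\re\big(\bar\tau\int mq_1y\big)=O(\eta^2/\omega)=o(1)$. With \eqref{eq:parts} we obtain, uniformly in $\xi$,
\begin{equation}\label{eq:loc}
3\int m'|y'|^2+\int\big(m'-m'''-2(mQ_0)'\big)|y|^2=-2\re\Big(\bar\tau\int mQ_0y\Big)+o(1).
\end{equation}

For $\xi=0$ we have $mQ_0=-Q_0'$, and the right side is $o(1)$ because $\langle y,Q'\rangle=0$. By \eqref{eq:ground} with $B=0$, the left side is $3\int m'Q_0^2|(y/Q_0)'|^2$. Since $y$ is bounded and orthogonal to $Q_0$, it follows that $y\to0$ locally uniformly. All terms of \eqref{eq:loc} that contain $Q_0$ therefore tend to zero, uniformly in $\xi$. As $m'-m'''=\frac34\operatorname{sech}^4\frac{x-\xi}2$, this contradicts the normalization.

\paragraph{The case $\omega\le\eta^{7/4}$.} We first bound $\|xQ\|_1$. On odd functions, $\sqrt{2Q}\,A^{-1}\sqrt{2Q}$ has a positive kernel on the half-line, and its largest eigenvalue is $1$. By the Perron-Frobenius theorem $Q$ decreases for $x>0$, so $|x|Q\le\|Q\|_1\lesssim\eta^{-1}$. The equation $Q=(E_1+E_2)*Q^2$ now gives $\|xQ\|_1\lesssim\eta^{-4}$.

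Subtract a multiple of $Q'$ from $v$ to obtain $y$ with
\[
\partial Ly=i\omega y+\tau Q',\qquad\langle y,Q_0'\rangle=\langle y,Q\rangle=0,
\]
and normalize $\|y\|_\infty+|\tau|=1$. With $h=(2y+\tau)Q$, the equation reads $(kA(k)-\omega)\hat y=k\hat h$. The increasing function $kA(k)$ takes the value $\omega$ at a single point $k_0$, and $0<k_0\lesssim\eta^{7/4}$. Since $y\in L^2$, we have $\hat h(k_0)=0$. Thus
\begin{equation}\label{eq:hb}
|\hat h(k)|\lesssim\min\big(\eta^{-1},\eta^{-4}|k-k_0|\big),\qquad|kA(k)-\omega|\ge\tfrac1{16}A(k_0)|k-k_0|.
\end{equation}
For the second bound, note that $(kA)'\ge A$, and that $A\ge A(k_0/2)\ge A(k_0)/4$ on at least a quarter of the segment between $k$ and $k_0$.

We split the following integral at $|k-k_0|=k_0/2$ and use $\varepsilon^2/a_1\asymp\eta^2$:
\[
\|y-A^{-1}h\|_\infty\lesssim\int\Big(\frac{\varepsilon^2}{k^2+a_1^2}+\frac1{1+k^2}\Big)\frac{k_0|\hat h(k)|}{|k-k_0|}\,dk\lesssim\frac{\eta^2+k_0}\eta\log\frac1\eta.
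\]
Also $\|E_1*h\|_\infty\lesssim\eta$ by \eqref{eq:E1}. Hence
\begin{equation}\label{eq:core}
y=E_2*h+O(\eta^{2/3})\quad\text{in }L^\infty.
\end{equation}
By compactness, $\tau\to\tau_0$ and $y\to y_0$ uniformly, where $y_0$ decays, $(1-\partial^2-2Q_0)y_0=\tau_0Q_0$ and $\langle y_0,Q_0'\rangle=0$. So $y_0=-\tau_0\partial_\eta Q_\eta|_{\eta=0}$. The normalization forces
\begin{equation}\label{eq:tau}
\tau_0\ne0,\qquad\langle y_0,Q_0\rangle=-\tfrac92\tau_0.
\end{equation}

Suppose $k_0\le\varepsilon\eta^{1/4}$, so that $A(k_0)\lesssim\eta^{1/2}$. By \eqref{eq:parts} and \eqref{eq:core}, $\|Qy\|_1\lesssim\eta^{-1/3}$. Therefore
\[
0=A(k_0)\hat h(k_0)=\tau\widehat{Q^2}(k_0)+2A(k_0)\widehat{Qy}(k_0)\to6\tau_0,
\]
contrary to \eqref{eq:tau}.

Suppose instead $k_0\ge\varepsilon\eta^{1/4}$, so that $A(k_0)\gtrsim\eta^{1/2}$. Then \eqref{eq:hb} and the same splitting give
\[
|\langle y,q_1\rangle|\lesssim\eta^{-1/2}\int\frac{\varepsilon^2|k|}{k^2+a_1^2}\,\frac{|\hat h(k)|}{|k-k_0|}\,dk\lesssim\frac{\varepsilon^2}{\eta^{3/2}k_0}\log\frac1\eta\lesssim\eta^{3/4}\log\frac1\eta.
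\]
Thus $0=\langle y,Q\rangle\to\langle y_0,Q_0\rangle$, again contrary to \eqref{eq:tau}. This proves (L3) for small $\varepsilon$. \qed

\begin{thebibliography}{99}\small
\bibitem{FW} G. Friesecke and J. A. D. Wattis, Existence theorem for solitary waves on lattices, Commun. Math. Phys. 161 (1994).
\bibitem{FP} G. Friesecke and R. L. Pego, Solitary waves on Fermi-Pasta-Ulam lattices I--IV, Nonlinearity 12 (1999), 15 (2002), 17 (2004).
\bibitem{MP} T. Mizumachi and R. L. Pego, Asymptotic stability of Toda lattice solitons, Nonlinearity 21 (2008).
\bibitem{HM} M. Herrmann and K. Matthies, Stability of high-energy solitary waves in Fermi-Pasta-Ulam-Tsingou chains, arXiv:1709.00948.
\bibitem{GFNM} Yu. Gaididei, N. Flytzanis, A. Neuper and F. G. Mertens, Effect of non-local interactions on soliton dynamics in anharmonic chains: scale competition, Physica D 107 (1997).
\bibitem{MGM} S. F. Mingaleev, Yu. B. Gaididei and F. G. Mertens, Solitons in anharmonic chains with ultra-long-range interatomic interactions, Phys. Rev. E 61 (2000).
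\bibitem{CKVX} J. Cuevas-Maraver, P. G. Kevrekidis, A. Vainchtein and H. Xu, Unifying perspective: solitary traveling waves as discrete breathers in Hamiltonian lattices and energy criteria for their stability, Phys. Rev. E 96 (2017), 032214.
\bibitem{XCKV} H. Xu, J. Cuevas-Maraver, P. G. Kevrekidis and A. Vainchtein, An energy-based stability criterion for solitary traveling waves in Hamiltonian lattices, arXiv:1711.03330.
\bibitem{DXKV} H. Duran, H. Xu, P. G. Kevrekidis and A. Vainchtein, Unstable dynamics of solitary traveling waves in a lattice with long-range interactions, arXiv:2103.07490.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, Phil. Trans. R. Soc. A 340 (1992); Asymptotic stability of solitary waves, Commun. Math. Phys. 164 (1994).
\bibitem{PG} D. E. Pelinovsky and R. H. J. Grimshaw, An asymptotic approach to solitary wave instability and critical collapse in long-wave KdV-type evolution equations, Physica D 98 (1996), 139--155.
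\bibitem{CCP} A. Comech, S. Cuccagna and D. E. Pelinovsky, Nonlinear instability of a critical traveling wave in the generalized Korteweg-de Vries equation, arXiv:math/0609010.
\bibitem{MRS} J. L. Marzuola, S. Raynor and G. Simpson, Dynamics near a minimal-mass soliton for a Korteweg-de Vries equation, arXiv:1211.5677.
\bibitem{Martel} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, SIAM J. Math. Anal. 38 (2006).
\bibitem{DLL} X. Deng, S. Lafortune and Z. Liu, Orbital stability of smooth traveling solitary waves to the Fornberg-Whitham equation, arXiv:2605.19906.
\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979).
\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sbornik 13 (1971).
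\end{thebibliography}
\end{document}
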